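\documentclass[12pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\mm}{\mathfrak{m}}
\newcommand{\nn}{\mathfrak{n}}
\newcommand{\EE}{\mathcal{E}}
\newcommand{\HH}{\mathsf{H}}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\embdim}{emb\,dim}
\DeclareMathOperator{\height}{height}
\DeclareMathOperator{\chara}{char}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Proj}{Proj}
\DeclareMathOperator{\Spec}{Spec}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Corollary}[Theorem]{Corollary}
\newtheorem{Proposition}[Theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{Definition}[Theorem]{Definition}
\newtheorem{Remark}[Theorem]{Remark}
\newtheorem{Question}[Theorem]{Question}

\begin{document}

\title[Multiplicities of quadratic semigroups and algebras]{The multiplicities of quadratic numerical semigroups and of quadratic algebras}
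\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that the multiplicities greater than $2^n/3$ of the $n$-generated numerical semigroups with quadratic tangent cone are exactly the integers $(2^n+2^{n-1-2k})/3$, where $0\le k\le (n-1)/2$. The threshold is optimal: after division by $2^n$, the remaining multiplicities are dense in $[0,1/3]$. Every integer between $n$ and $2^{n-O(n/\log n)}$ is the multiplicity of an $n$-generated Koszul semigroup. In characteristic zero, using the recent proof of the Eisenbud--Green--Harris conjecture, we give the complete list of multiplicities of the ideals of a given height which are generated by quadrics.
\end{abstract}

\maketitle

\section*{Introduction}

Throughout, $K$ is an infinite field. If $I$ is an ideal of height $c$ generated by quadrics in a polynomial ring $S$ over $K$, then B\'ezout's theorem bounds the multiplicity $e(S/I)$ by $2^c$. This paper is about which integers below that bound actually occur.

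Our main examples come from numerical semigroups. Let $H$ be one, with minimal generators $a_1<\dots<a_n$. We call $H$ an {\em $n$-semigroup}, and we write $\embdim(H)=n$ and $e(H)=a_1$. The semigroup ring is $K[H]=S/I_H$, where $S=K[x_1,\dots,x_n]$ and $x_i$ maps to $t^{a_i}$. Its tangent cone is $\gr_\mm K[H]=S/I_H^*$, where $I_H^*$ is generated by the lowest degree forms of the elements of $I_H$. This ring has dimension one and multiplicity $e(H)$. Following Herzog and Stamate \cite{HS}, we call $H$ {\em quadratic} if quadrics generate $I_H^*$, {\em Koszul} if $K$ has a linear resolution over $S/I_H^*$, and {\em $G$-quadratic} if $I_H^*$ has a quadratic Gr\"obner basis in some coordinates. Each of these properties implies the preceding one. We denote by $\EE_n$ the set of multiplicities of quadratic $n$-semigroups.

Herzog and Stamate proved that $\EE_n\subseteq[n,2^{n-1}]$, and that a quadratic $n$-semigroup with Cohen--Macaulay tangent cone satisfies $e(H)=2^{n-1}$ or $e(H)\le 3\cdot 2^{n-3}$, see \cite[Theorems 1.1 and 1.9]{HS}. Sammartano \cite{Sa} removed the Cohen--Macaulay hypothesis and extended the bound to equations of higher degree. For small $n$ the bound goes back to Rossi and Valla \cite{RV}. The same gap for arbitrary ideals generated by quadrics follows from the conjecture of Eisenbud, Green and Harris \cite{EGH}, which is proved in characteristic zero in a recent preprint of OpenAI \cite{OA}. Question 2.16 of \cite{HS} asks for all the multiplicities of quadratic, or Koszul, $n$-semigroups. The values recorded there are the integers in $[n,2n-2]$, the numbers $3\cdot2^{n-3}$ and $2^{n-1}$, and those obtained from known values by gluing.

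\medskip

We answer this question above $2^n/3$. For $0\le k\le c/2$ put
\[
h_{c,k}(t)=\frac{(1+t)^{c+1}+t^{k+2}(1+t)^{c-2k}}{1+t+t^2},\qquad
e_{c,k}=h_{c,k}(1)=\frac{2^{c+1}+2^{c-2k}}{3}.
\]
Theorems \ref{thm:main} and \ref{thm:exist} give
\[
\{e\in\EE_n: e>2^n/3\}=\{e_{n-1,k}: 0\le k\le (n-1)/2\}.
\]
Thus the largest values of $e(H)/2^{n-1}$ are
\[
1,\quad \frac34,\quad \frac{11}{16},\quad \frac{43}{64},\quad \frac{171}{256},\quad\dots\ \longrightarrow\ \frac23,
\]
and the gap found in \cite{HS} and \cite{Sa} is the first of infinitely many. As $n$ varies there are no further gaps, because the ratios $e(H)/2^{n-1}$ are dense in $[0,2/3]$.

The restrictions are proved in Section \ref{sec:gaps}. A large multiplicity forces a linear syzygy, and one linear syzygy suffices to compute the Hilbert series of an almost complete intersection recursively. We also show that the tangent cone is Cohen--Macaulay as soon as $e(H)>5\cdot2^{n-4}$. For $e(H)\ge3\cdot2^{n-3}$ this was known from \cite{HS} and \cite{Sa}.

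For arbitrary ideals in characteristic zero we obtain the whole range. By Theorem \ref{thm:ideals}, the multiplicities of the ideals of height $c$ generated by quadrics are the numbers $e_{c,k}$ together with all positive integers up to $2^{c+1}/3$. The examples are built in Section \ref{sec:ideals}. This theorem relies on \cite{OA}. Our results on semigroups do not, and they hold in every characteristic.

In Section \ref{sec:families} we construct semigroups. Besides the existence and density statements above, we prove that every integer between $n$ and $2^{n-(1+o(1))n/\log_2n}$ is the multiplicity of a $G$-quadratic $n$-semigroup, and we list the multiplicities of $G$-quadratic $n$-semigroups above $2^{n-2}$. We do not determine $\EE_n$ completely. In contrast with the case of arbitrary ideals, it need not contain all the integers in $[n,2^n/3]$, see Remark \ref{rem:parity}.

\section{Gaps for the multiplicity}
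\label{sec:gaps}

We write $[M]$ for the Hilbert series of a graded module $M$. The {\em $h$-polynomial} of a standard graded algebra $R$ is $(1-t)^{\dim R}[R]$. An ideal $I$ is an {\em almost complete intersection} if its minimal number of generators $\mu(I)$ equals $\height I+1$.

\begin{Theorem}
\label{thm:main}
Let $H$ be a quadratic $n$-semigroup with $n>1$ and $e(H)>5\cdot 2^{n-4}$.
\begin{enumerate}
\item[{\em (a)}] The ring $\gr_\mm K[H]$ is Cohen--Macaulay and $\mu(I_H^*)\le n$. If $n$ is even, then $e(H)$ is even.
\item[{\em (b)}] If $e(H)>2^n/3$, then $\gr_\mm K[H]$ has $h$-polynomial $h_{n-1,k}$ for some $k$ with $0\le k\le(n-1)/2$. In particular,
\[
e(H)=\frac{2^n+2^{n-1-2k}}{3}.
\]
\item[{\em (c)}] $H$ is Koszul if and only if $e(H)\in\{2^{n-1},\,3\cdot2^{n-3}\}$.
\end{enumerate}
\end{Theorem}

In characteristic zero, part (b) extends to all quadratic algebras, with no assumption on the dimension or the depth.

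\begin{Theorem}
\label{thm:ideals}
Assume $\chara K=0$, and let $c$ and $e$ be positive integers. The following are equivalent:
\begin{enumerate}
\item[{\em (a)}] $e=e(S/I)$ for some polynomial ring $S$ over $K$ and some ideal $I$ of height $c$ generated by quadrics;
\item[{\em (b)}] $e\le 2^{c+1}/3$, or $e=e_{c,k}$ for some $k$ with $0\le k\le c/2$.
\end{enumerate}
If $e=e_{c,k}$, then every algebra $S/I$ as in {\em (a)} is Cohen--Macaulay with $h$-polynomial $h_{c,k}$.
\end{Theorem}

We prove the two theorems together, leaving the implication (b) $\Rightarrow$ (a) of the second one to Section \ref{sec:ideals}.

Let $I\subset S=K[x_1,\dots,x_n]$ be an ideal of height $c$ generated by quadrics. A {\em model} of $I$ is a monomial ideal of $S$ which has the Hilbert function of $I$ and contains the squares of $c$ variables. Since $K$ is infinite, $I$ contains a regular sequence of $c$ quadrics. By \cite{OA}, in characteristic zero a homogeneous ideal containing a regular sequence of degrees $2\le d_1\le\dots\le d_c$ has the Hilbert function of a monomial ideal containing $x_1^{d_1},\dots,x_c^{d_c}$. So $I$ has a model if $\chara K=0$.

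The first lemma takes the monomial count in the proofs of \cite[Theorem 1.9]{HS} and \cite{Sa} one degree further.

\begin{Lemma}
\label{lem:count}
Assume that $I$ has a model, and let $\rho=e(S/I)/2^c$.
\begin{enumerate}
\item[{\em (a)}] If $\rho>5/8$, then $\mu(I)\le c+1$.
\item[{\em (b)}] If $\rho>21/32$ and $\mu(I)=c+1$, then $I$ has a linear syzygy, that is, the multiplication map $S_1\otimes_K I_2\to S_3$ is not injective.
\end{enumerate}
\end{Lemma}

\begin{proof}
Let $L$ be a model containing $x_1^2,\dots,x_c^2$. Since $\height L=c$, its radical is $(x_1,\dots,x_c)$. For each of the other minimal generators $u$ of $L$ put $\sigma(u)=\{i\le c: x_i\mid u\}$. Localizing at $(x_1,\dots,x_c)$, we see that $\rho$ is the probability that a uniformly random subset $X\subseteq\{1,\dots,c\}$ contains none of the sets $\sigma(u)$.

If some $\sigma(u)$ has one element, then $\rho\le1/2$. If two distinct sets $\sigma(u)$ have two elements, then $\rho\le5/8$. So for $\rho>5/8$ there is at most one quadratic generator besides the squares. This proves (a).

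In (b) we may assume that this generator is $x_1x_2$. If $u$ is a minimal generator of degree $3$, then $\sigma(u)$ does not contain $\{1,2\}$, so it has three elements by the previous paragraph. The ideal $(x_1^2,\dots,x_c^2,x_1x_2)$ contains $(c+1)n-2$ monomials of degree $3$. If $I$ has no linear syzygy, then $\dim_KL_3=(c+1)n$. Hence $L$ has two minimal generators of degree $3$, giving distinct three-element sets $\sigma$ and $\sigma'$.

Let $E_\sigma$ be the event that $X$ contains $\sigma$ but not $\{1,2\}$. Its probability is $3/32$ if $\sigma$ is disjoint from $\{1,2\}$, and $1/16$ otherwise. If both $\sigma$ and $\sigma'$ meet $\{1,2\}$, then $E_\sigma\cap E_{\sigma'}$ has probability at most $1/32$, because it requires at least four elements to lie in $X$ and one to lie outside. In every case $E_\sigma\cup E_{\sigma'}$ has probability at least $3/32$. Therefore $\rho\le3/4-3/32=21/32$, a contradiction.
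\end{proof}

Suppose that $I=(q_1,\dots,q_{c+1})$ is an almost complete intersection with a linear syzygy. After changing the basis of $I_2$, we may write the syzygy as
\begin{equation}
\label{eq:syz}
\ell_1q_1+\dots+\ell_rq_r=0,
\end{equation}
where $2\le r\le c+1$ and the linear forms $\ell_1,\dots,\ell_r$ are linearly independent. Let $\bar S=S/(\ell_1,\dots,\ell_r)$ and $\bar I=I\bar S$.

Since the $\ell_i$ form a regular sequence, the vector $(q_1,\dots,q_r)$ is the product of $(\ell_1,\dots,\ell_r)$ with an alternating matrix. For odd $r$, the generic ideals of this shape are the almost complete intersections of Huneke and Ulrich \cite{HU}, which were resolved by Kustin \cite{Ku}. We need a formula for arbitrary specializations and both parities. We obtain it from a two-sided version of Tate's process of killing a cycle.

\begin{Lemma}
\label{lem:periodic}
With this notation, let $d=n-c$.
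\begin{enumerate}
\item[{\em (a)}] If $r=2k+1$, then $[S/I]=h_{c,k}(t)/(1-t)^d$.
\item[{\em (b)}] If $r=2k$, then
\[
[S/I]=t^k\,[\bar S/\bar I]+\frac{(1+t)^{c+1}-t^k(1+t)^{c+1-2k}}{(1+t+t^2)(1-t)^d}.
\]
\end{enumerate}
\end{Lemma}

\begin{proof}
We have $q_1,\dots,q_r\in(\ell_1,\dots,\ell_r)$, so $\bar I$ is generated by the images of $q_{r+1},\dots,q_{c+1}$. Moreover $\dim\bar S/\bar I\le d$, that is, $\height\bar I\ge c-r$.

Let $(\Lambda,\partial)$ be the Koszul complex of $q_1,\dots,q_{c+1}$ over $S$, with exterior generators $\xi_1,\dots,\xi_{c+1}$ of internal degree $2$. Let $\bar\Lambda$ be the Koszul complex of $q_{r+1},\dots,q_{c+1}$ over $\bar S$. Denote their homology modules by $\HH_i$ and $\bar\HH_i$. By depth sensitivity both vanish for $i\ge2$. Taking Euler characteristics gives
\begin{equation}
\label{eq:euler}
[\HH_0]-[\HH_1]=\frac{(1+t)^{c+1}}{(1-t)^{d-1}},\qquad
[\bar\HH_0]-[\bar\HH_1]=\frac{(1+t)^{c+1-r}}{(1-t)^{d-1}}.
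\end{equation}

The element $z=\sum_{i=1}^r\ell_i\xi_i$ is a cycle of internal degree $3$. Multiplication by $z$ has square zero and anticommutes with $\partial$. So
\[
D_{p,q}=\Lambda_{q-p}(-3p),\qquad p,q\in\ZZ,
\]
is a double complex of graded modules, with maps $\partial\colon D_{p,q}\to D_{p,q-1}$ and $z\colon D_{p,q}\to D_{p-1,q}$. Each total degree contains finitely many nonzero terms, hence both spectral sequences converge. Let $T_m$ be the $m$-th homology of the total complex. In either spectral sequence the differential on page $s\ge2$ changes $q-p$ by $\pm(2s-1)$.

Take first the homology with respect to $\partial$. It is concentrated in $q-p\in\{0,1\}$, so the sequence degenerates on the second page. Thus $T_2$ and $T_1$ are the kernel and the cokernel of $z\colon\HH_0(-3)\to\HH_1$, and
\[
[T_1]-[T_2]=[\HH_1]-t^3[\HH_0].
\]

Now take first the homology with respect to $z$. On the exterior algebra in $\xi_1,\dots,\xi_r$, multiplication by $z$ gives the Koszul cochain complex of $\ell_1,\dots,\ell_r$, whose only cohomology is $\bar S\,\xi_1\cdots\xi_r$. So the homology of $(\Lambda,z)$ is $\xi_1\cdots\xi_r\bar\Lambda$. The element $\partial(\xi_1\cdots\xi_r)$ is killed by $z$ and has exterior degree $r-1$, so it is a multiple of $z$. Hence $\partial$ induces the differential of $\bar\Lambda$, up to sign. The second page is therefore $\bar\HH_{q-p-r}(-2r-3p)$. It is concentrated in $q-p\in\{r,r+1\}$, so this sequence degenerates as well, and
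\[
T_m\cong\bar\HH_j(-2r-3p),\qquad\text{where } m=r+j+2p \text{ and } j\in\{0,1\}.
\]

Comparing the two computations, we find
\[
[\HH_1]-t^3[\HH_0]=
\begin{cases}
t^{k+2}([\bar\HH_0]-[\bar\HH_1]) & \text{if } r=2k+1,\\
t^k[\bar\HH_1]-t^{k+3}[\bar\HH_0] & \text{if } r=2k.
\end{cases}
\]
Eliminate $[\HH_1]$ and $[\bar\HH_1]$ by \eqref{eq:euler}, and divide by $1-t^3$. As $\HH_0=S/I$ and $\bar\HH_0=\bar S/\bar I$, the formulas follow.
\end{proof}

We call $I$ {\em weighted} if it is homogeneous for a grading in which the variables have pairwise distinct weights, and if some initial ideal of $I$ contains the squares of $c$ variables. That initial ideal is then a model of $I$.

\begin{Proposition}
\label{prop:hilbert}
Assume that $I$ is weighted or that $\chara K=0$. If $e(S/I)>2^{c+1}/3$, then $S/I$ has $h$-polynomial $h_{c,k}$ for some $k$ with $0\le k\le c/2$.
\end{Proposition}

\begin{proof}
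We use induction on $c$. If $I$ is a complete intersection, which includes the case $c=0$, the $h$-polynomial is $(1+t)^c=h_{c,0}$. Otherwise, since $2/3>21/32$, Lemma \ref{lem:count} shows that $I$ is an almost complete intersection with a syzygy \eqref{eq:syz}.

If $I$ is weighted, we choose the syzygy $\sum_jx_j\otimes q_j'$ to be homogeneous for the weights. The nonzero $q'_j$ then have distinct weights, so they are linearly independent. In this case we may therefore assume that $\ell_1,\dots,\ell_r$ are variables.

If $r$ is odd, Lemma \ref{lem:periodic}(a) finishes the proof. Let $r=2k$. Put $\bar e=e(\bar S/\bar I)$ if $\dim\bar S/\bar I=d$, and $\bar e=0$ if this dimension is smaller. By Lemma \ref{lem:periodic}(b),
\[
e(S/I)-2^{c+1}/3=\bar e-2^{c-2k+1}/3.
\]
Hence $\bar e>2^{c-2k+1}/3$, and in particular $\height\bar I=c-2k$.

If $I$ is weighted, so is $\bar I$. Indeed, $\bar I$ is obtained by setting $2k$ variables equal to zero. A quadric with leading monomial $x_i^2$ keeps it unless $x_i$ is one of these variables, so at least $c-2k$ squares remain.

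By induction $\bar S/\bar I$ has $h$-polynomial $h_{c-2k,j}$ for some $j\le(c-2k)/2$. Substituting this in Lemma \ref{lem:periodic}(b) shows that $S/I$ has $h$-polynomial $h_{c,k+j}$.
\end{proof}

For the Cohen--Macaulay property we use linkage, in the manner of Peskine and Szpiro \cite{PS}. Quadratic ideals in the linkage class of a complete intersection are studied in \cite{MMM}; we make no such assumption and need only one link.

\begin{Lemma}
\label{lem:link}
Let $B$ be a one-dimensional complete intersection of $c$ quadrics, and let $f\in B_2$ be nonzero with $\dim B/fB=1$. Put $C=B/(0:f)$ and $U=0:(0:f)\supseteq fB$. Then $C$ and $B/U$ are Cohen--Macaulay of dimension one, and $e(B/U)=e(B/fB)$. If $g$ is the $h$-polynomial of $C$, then
\[
[fB]=\frac{t^2g(t)}{1-t}\qquad\text{and}\qquad [U]=\frac{t^cg(1/t)}{1-t}.
\]
\end{Lemma}

\begin{proof}
The isomorphism $C(-2)\cong fB\subseteq B$ gives the first formula and shows that $C$ has positive depth. The canonical module of $B$ is $B(c-1)$, so $\omega_C=\Hom_B(C,B(c-1))=U(c-1)$. The second formula now follows from $[\omega_C](t)=-[C](1/t)$, see \cite[Section 4.4]{BH}. The two formulas show that $U/fB$ has finite length. Finally, multiplication by a set of generators of $0:f$ embeds $B/U$ in a free $B$-module, so $B/U$ has positive depth.
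\end{proof}

\begin{Proposition}
\label{prop:local}
Let $(A,\mm)$ be a one-dimensional Cohen--Macaulay local ring with residue field $K$ and embedding dimension $c+1$, which is a quotient of a regular local ring. Assume that $R=\gr_\mm A$ is defined by $c+1$ linearly independent quadrics and that $e(A)>2^{c-1}$. Then $R$ is Cohen--Macaulay. If $c$ is odd, then $e(A)$ is even.
\end{Proposition}

\begin{proof}
We may write $R=B/fB$ as in Lemma \ref{lem:link}, and we keep the notation of that lemma, with $g=\sum g_it^i$. Lifting the equations gives a local complete intersection $(B',\nn)$ with $\gr_\nn B'=B$, and an element $f'$ with initial form $f$ such that $A=B'/f'B'$.

Put $C'=B'/(0:f')\cong f'B'$. This ring is Cohen--Macaulay of dimension one. The ideal $f'B'$ is unmixed of height zero in a Gorenstein ring, so $0:(0:f')=f'B'$. Thus the canonical module of $C'$ is cyclic, and $C'$ is Gorenstein.

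The ideal of initial forms of $f'B'$ is $fB$. Hence
\[
f'B'\cap\nn^{i+2}\subseteq f'\nn^i+(f'B'\cap\nn^{i+3})\quad\text{for all } i\ge0.
\]
Iterating and using Krull's intersection theorem, we get $f'B'\cap\nn^{i+2}=f'\nn^i$. It follows that $\gr_\nn C'\cong(fB)(2)\cong C$. Choose $x\in\nn$ whose initial form is linear and regular on $C$. Then $D=C'/xC'$ is an Artinian Gorenstein ring, and $\nn^iD/\nn^{i+1}D$ has length $g_i$.

The ideal $U$ contains no nonzero linear form. Otherwise $B/U$ would be a quotient of a one-dimensional complete intersection of $c-1$ quadrics, and we would have $e(A)=e(B/U)\le2^{c-1}$. By the formula for $[U]$, this means that $\deg g\le c-2$. So $\nn^{c-1}D=0$.

We now use duality in $D$, as in \cite{Ia}. Writing $\lambda$ for length, we have for $2\le j\le c$
\[
\dim_KU_j=\lambda(\nn^{c-j}D)\le\lambda(0:_D\nn^{j-1})=\lambda(D/\nn^{j-1}D)=\dim_K(fB)_j.
\]
For $j>c$ both dimensions equal $g(1)$. Therefore $U=fB$, and $R=B/U$ is Cohen--Macaulay. Moreover $g(t)=t^{c-2}g(1/t)$. If $c$ is odd, the coefficients of $g$ thus come in equal pairs, and $e(A)=2^c-g(1)$ is even.
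\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Let $c=n-1$. We first recall from \cite{HS} why $I_H^*$ is weighted. It is homogeneous for the weights $a_1<\dots<a_n$. For $i\ge2$ it contains $x_i^{a_1}$, the initial form of $x_i^{a_1}-x_1^{a_i}$. So $x_i^2$ occurs in some quadric of weight $2a_i$ in $I_H^*$. The other monomials of this quadric are of the form $x_jx_l$ with $j<i<l$. Hence $x_i^2$ is its leading monomial in the reverse lexicographic order with $x_n>\dots>x_1$.

Part (b) is now Proposition \ref{prop:hilbert}. Lemma \ref{lem:count} gives $\mu(I_H^*)\le n$. If $I_H^*$ is a complete intersection, the rest of (a) is clear. Otherwise it follows from Proposition \ref{prop:local}, applied to $K[H]_\mm$.

For (c) we use the main theorem of Mastroeni \cite{Ma}. The ideal of a Koszul almost complete intersection is obtained either from an ideal $(xz,yz)$ with $x,y,z$ linear, or from a height two ideal of $2$-minors of a $3\times2$ matrix of linear forms, by adding quadrics which form a regular sequence on the quotient. Its multiplicity is thus $2^{c-1}$ or $3\cdot2^{c-2}$, and our hypothesis excludes the first value. A complete intersection has multiplicity $2^c$. Conversely, by (a) and \cite[Proposition 1.12]{HS}, both values in (c) force $H$ to be $G$-quadratic.
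\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:ideals}]
The implication (b) $\Rightarrow$ (a) is Proposition \ref{prop:towers} below. Proposition \ref{prop:hilbert} gives (a) $\Rightarrow$ (b) and the $h$-polynomial. It remains to show that $R=S/I$ is Cohen--Macaulay if $e(R)=e_{c,k}$. We may assume that $d=\dim R>0$.

Let $d=1$. By Lemma \ref{lem:count}, either $I$ is a complete intersection or $R=B/fB$ as in Lemma \ref{lem:link}. In the second case
\[
g(t)=\frac{(1+t)^c-h_{c,k}(t)}{t^2}=\frac{(1+t)^c-t^k(1+t)^{c-2k}}{1+t+t^2}.
\]
This polynomial satisfies $g(t)=t^{c-2}g(1/t)$. So $U=fB$, and $R$ is Cohen--Macaulay.

For $d>1$ choose general linear forms $y_1,\dots,y_d$. The ring $R/(y_1,\dots,y_{d-1})$ has dimension one and multiplicity $e(R)$, and it is defined by quadrics generating an ideal of height $c$. It is therefore Cohen--Macaulay, so $R/(y_1,\dots,y_d)$ has length $e(R)$. This implies that $R$ is Cohen--Macaulay, see \cite[Section 4.7]{BH}.
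\end{proof}

\begin{Remark}
\label{rem:parity}
For even $n$, Theorem \ref{thm:main}(a) excludes from $\EE_n$ all odd integers greater than $5\cdot2^{n-4}$. For instance $21\notin\EE_6$, although $21<2^6/3$. So the list of Theorem \ref{thm:ideals} is not realized by semigroups, even if we keep only the values $e\ge n$. Some lower bound on $e(H)$ is needed for the Cohen--Macaulay property: for every $n\ge5$, Stamate \cite{St} found quadratic $n$-semigroups of multiplicity $2^{n-2}$ for which it fails.
\end{Remark}

\section{Quadratic ideals with prescribed multiplicity}
\label{sec:ideals}

The following construction works in any characteristic. It adds two variables at a time, and each such step prescribes two binary digits of the multiplicity.

\begin{Definition}
Let $c\ge2$. A {\em tower} of size $c$ is an algebra
\[
B=K[x_1,\dots,x_c]/(x_i^2-x_i-f_i: 1\le i\le c),
\]
where $f_1=f_2=0$ and each $f_i\in K[x_1,\dots,x_{i-1}]$ has degree at most $2$. We denote by $\mathcal D_c$ the set of all numbers $\dim_KB/fB$, where $B$ is a tower of size $c$ and $f$ is a polynomial of degree at most $2$.
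\end{Definition}

\begin{Lemma}
\label{lem:digits}
If $e\in\mathcal D_c$ and $0\le j\le4$, then $e+j\,2^{c-1}\in\mathcal D_{c+2}$.
\end{Lemma}

\begin{proof}
Let $e=\dim_KB/fB$. The tower $B$ is free of rank $2^{c-2}$ over the algebra $K[x_1,x_2]/(x_1^2-x_1,x_2^2-x_2)\cong K^4$, which is spanned by $1,x_1,x_2,x_1x_2$. Hence there is a polynomial $u$ of degree at most $2$ such that $u^2=u$ in $B$ and $\dim_KB/uB=j\,2^{c-2}$.

Consider the tower $B'=B[z,y]/(z^2-z-f,\ y^2-y)$. The ring $B'/(yz-u)$ is the product of its quotients by $y$ and by $y-1$. The first quotient is free of rank $2$ over $B/uB$. In the second we have $z=u$, so it equals $B/(u^2-u-f)=B/fB$. The total dimension is $j\,2^{c-1}+e$.
\end{proof}

\begin{Proposition}
\label{prop:towers}
Let $c\ge1$, and let $e$ be a positive integer with $e\le2^{c+1}/3$ or $e=e_{c,k}$ for some $k$. Then $K[x_0,\dots,x_c]$ has an ideal of height $c$ and multiplicity $e$ which is generated by at most $c+1$ quadrics.
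\end{Proposition}

\begin{proof}
For $c=1$ take $(x_1^2)$ and $(x_1^2,x_0x_1)$. For $c\ge2$ we claim that $\mathcal D_c$ contains the numbers $e_{c,k}$ and all integers in $[0,2^{c+1}/3]$. Taking $f=0$ shows that $e_{c,0}=2^c\in\mathcal D_c$.

Clearly $\mathcal D_2=\{0,\dots,4\}$. For $c=3$ take $f_3=0$, so that $B$ is the ring of functions on $\{0,1\}^3$. A function has degree at most $2$ exactly when the alternating sum of its values vanishes. Since $K$ is infinite, every set of at least two points is the support of such a function. So $\mathcal D_3$ contains $0,\dots,6$, and the claim holds for $c=3$.

To pass from $c$ to $c+2$ we apply Lemma \ref{lem:digits}. The five intervals $j\,2^{c-1}+[0,2^{c+1}/3]$ cover $[0,2^{c+3}/3]$, and $e_{c,k}+4\cdot2^{c-1}=e_{c+2,k+1}$. This proves the claim.

Now write $e=\dim_KB/fB$. Homogenize $f$ and the equations of $B$ to degree $2$ with the variable $x_0$, and let $I$ be the ideal they generate. The equations of $B$ have no common zero on the hyperplane $x_0=0$, since there they force $x_1,\dots,x_c$ to vanish successively. Hence $\Proj K[x_0,\dots,x_c]/I=\Spec B/fB$, a finite scheme of length $e>0$.
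\end{proof}

\section{Multiplicities in some families of semigroups}
\label{sec:families}

The next theorem shows that Theorem \ref{thm:main}(b) is optimal, and it describes the lower part of $\EE_n$.

\begin{Theorem}
\label{thm:exist}
Let $n\ge2$.
\begin{enumerate}
\item[{\em (a)}] $e_{n-1,k}\in\EE_n$ for $0\le k\le(n-1)/2$.
\item[{\em (b)}] Given $\varepsilon>0$, if $n$ is large enough, then every subinterval of $[0,2^n/3]$ of length $\varepsilon2^n$ meets $\EE_n$.
\item[{\em (c)}] Let $m\ge1$ and $e$ be integers with $n\le e\le2^{(n-2^m)m/(m+1)}$. Then there is an $n$-semigroup $H$ with $e(H)=e$ such that $I_H^*$ is generated by quadratic monomials. In particular, $H$ is Koszul.
\end{enumerate}
\end{Theorem}

For $m=\lfloor\log_2n-2\log_2\log_2n\rfloor$ the exponent in (c) is $n-(1+o(1))n/\log_2n$. Parts (a) and (b), together with Theorem \ref{thm:main}, give the following.

\begin{Corollary}
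As $H$ runs over all quadratic numerical semigroups, the closure of the set of ratios $e(H)/2^{\embdim(H)-1}$ is
\[
[0,2/3]\cup\{(2+4^{-k})/3: k\ge0\}.
\]
\end{Corollary}

We first give a criterion for an Artinian algebra to come from a semigroup. For $w\in\QQ^c$ and a monomial $u=\prod x_i^{\alpha_i}$ in $T=K[x_1,\dots,x_c]$, we write $w(u)=\sum\alpha_iw_i$.

\begin{Lemma}
\label{lem:realize}
Let $J\subset T$ be generated by a set $\mathcal G$ of quadratic monomials and differences of two quadratic monomials, and assume that $e=\dim_KT/J$ is finite. Let $b\in\ZZ_{>0}^c$ and $\eta\in\QQ^c$ satisfy $\gcd(e,b_1,\dots,b_c)=1$ and the following conditions:
\begin{enumerate}
\item[{\em (i)}] $b(u)=b(v)$ and $\eta(u)=\eta(v)$ for each binomial $u-v\in\mathcal G$;
\item[{\em (ii)}] for each monomial $u\in\mathcal G$ there is a monomial $v$ such that either $b(u)-b(v)$ is a positive multiple of $e$, or $b(u)=b(v)$ and $\eta(u)>\eta(v)$.
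\end{enumerate}
Then there is a $(c+1)$-semigroup $H$ with $e(H)=e$ and $I_H^*=JT[x_0]$.
\end{Lemma}

\begin{proof}
After scaling we may assume $\eta\in(3\ZZ)^c$. Put $a=(1+Ne)b+e\eta$, where $N$ is a large integer. Then $a_i>e$ and $a_i\equiv b_i\pmod e$ for all $i$. So $H=\langle e,a_1,\dots,a_c\rangle$ is a numerical semigroup of multiplicity $e$. For each pair $u,v$ in (ii) we have $a(u)-a(v)=se$ with an integer $s\ge3$.

Let $P$ be the kernel of the map $T[x_0]\to K[H]$ with $x_0\mapsto t^e$ and $x_i\mapsto t^{a_i}$. It contains the binomials of $\mathcal G$ and the binomials $u-x_0^sv$. Thus $(J,x_0)\subseteq(P,x_0)$. Both ideals have colength $e$, so $K[H]/(t^e)\cong T/J$. It follows that $\embdim(H)=c+1$ and $P=I_H$.

Taking initial forms gives a surjection $(T/J)[x_0]\to\gr_\mm K[H]$ between one-dimensional rings of multiplicity $e$. Its kernel has finite length, and hence it is zero because the source is Cohen--Macaulay.
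\end{proof}

\subsection{Almost complete intersections from square roots}

The equations in (D1) below have the shape of the successive quadratic gluings in \cite[Section 2]{HS}.

\begin{Definition}
A {\em datum} of size $c$ consists of monomials $v_i\in K[x_1,\dots,x_{i-1}]$ for $2\le i\le c$, a set $W\subseteq\{2,\dots,c\}$ with $\deg v_i=2$ for $i\in W$, monomials $f,v\in T$, and a vector $b\in\ZZ_{>0}^c$. We attach to it the algebra
\[
B=T/\big((x_i^2-v_i:i\in W)+(x_i^2:i\notin W)\big),
\]
which has $\dim_KB=2^c$, and we require:
\begin{enumerate}
\item[(D1)] $b_1=2^{c-1}$, and $2b_i=b(v_i)$ for $i\ge2$;
\item[(D2)] $b(f)+b(v)=2^c$, and $b(v)$ is odd and equal to $\dim_KfB$.
\end{enumerate}
The {\em degree} of the datum is $\deg f$, and its {\em density} is $b(v)/2^c$.
\end{Definition}

\begin{Lemma}
\label{lem:data}
The following hold.
\begin{enumerate}
\item[{\em (a)}] There is a datum of size $1$, degree $1$ and density $1/2$.
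\item[{\em (b)}] Two data of degree $1$, with sizes $c,c'$ and densities $p,p'$, yield a datum of degree $2$, size $c+c'$ and density $pp'$.
\item[{\em (c)}] A datum of degree $2$, size $c$ and density $p$ yields a datum of degree $1$, size $c+1$ and density $(1+p)/2$.
\item[{\em (d)}] If there is a datum of degree $2$, size $c$ and density $p$, then $2^c(1-p)\in\EE_{c+1}$.
\end{enumerate}
\end{Lemma}

\begin{proof}
(a) Take $f=v=x_1$ and $b_1=1$.

(b) Mark the second datum by primes, and rename its variables $x_{c+1},\dots,x_{c+c'}$. Keep all the $v_i$ and $v'_i$, put $v_{c+1}=v$, and use the set $W\cup W'$, which does not contain $c+1$. The new algebra is $B\otimes_KB'$. Let
\[
f''=ff',\qquad v''=v',\qquad b''=(2^{c'}b,\ b(v)\,b').
\]
The only new equation in (D1) is $2b''_{c+1}=2^{c'}b(v)=b''(v)$. For (D2), we have $b''(f'')+b''(v'')=2^{c'}b(f)+2^{c'}b(v)=2^{c+c'}$. The number $b''(v'')=b(v)b'(v')$ is odd, and it is the dimension of $fB\otimes_Kf'B'$.

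(c) Put $v_{c+1}=f$ and add $c+1$ to $W$. The new algebra is $B'=B[x_{c+1}]/(x_{c+1}^2-f)$. Let
\[
f'=x_{c+1},\qquad v'=vx_{c+1},\qquad b'=(2b,\ b(f)).
\]
Then (D1) holds, $b'(f')+b'(v')=2^{c+1}$, and $b'(v')=2^c+b(v)$ is odd. Since $B'/f'B'=B/fB$, we also get $\dim_Kf'B'=2^c+b(v)$.

(d) Let $\mathcal G$ consist of $f$ and the equations of $B$. Then $e=\dim_KB/fB=2^c-b(v)=b(f)$ is odd, so it is coprime to $b_1$. Define $\eta$ recursively by $\eta_1=0$, by $2\eta_i=\eta(v_i)$ for $i\in W$, and by $2\eta_i=\eta(v_i)+1$ for the other $i\ge2$. Condition (i) of Lemma \ref{lem:realize} is clear. For (ii), pair $f$ with $1$, pair $x_1^2$ with $v$, and pair each remaining square $x_i^2\in\mathcal G$ with $v_i$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:exist}(a) and (b)]
If $L$ is a quadratic $n$-semigroup and $\ell$ is a large odd integer, then $\langle2L,\ell\rangle$ is a quadratic $(n+1)$-semigroup by \cite[Corollary 2.7]{HS}. Its multiplicity is $2e(L)$. Hence
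\begin{equation}
\label{eq:double}
2\EE_n\subseteq\EE_{n+1}.
\end{equation}

(a) Let $p_1=1/2$ and $p_{k+1}=(1+p_k/2)/2$, so that $p_k=\frac23(1-4^{-k})$. By Lemma \ref{lem:data} and induction there is a datum of degree $1$, size $2k-1$ and density $p_k$. Parts (a), (b) and (d) of that lemma now give $e_{2k,k}=4^k(1-p_k/2)\in\EE_{2k+1}$ for $k\ge1$. Also $e_{1,0}=2\in\EE_2$. Since $e_{c+1,k}=2e_{c,k}$, the statement follows from \eqref{eq:double}.

(b) Let $\mathcal P$ be the closure of the set of densities of data of degree $1$. By Lemma \ref{lem:data} it is stable under $(p,q)\mapsto(1+pq)/2$. It contains $1/2$ and $\lim p_k=2/3$. It also contains $1$, which is the limit of the iterates of $p\mapsto(1+p^2)/2$ starting at $1/2$.

For $q=1/2,\ 2/3,\ 1$ the map $p\mapsto(1+pq)/2$ preserves $\mathcal P$ and at least halves distances. These three maps send $[2/3,1]$ onto
\[
[2/3,\,3/4],\qquad[13/18,\,5/6],\qquad[5/6,\,1],
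\]
and these intervals cover $[2/3,1]$. So the largest distance $\delta$ from a point of $[2/3,1]$ to $\mathcal P$ satisfies $\delta\le\delta/2$. Hence $[2/3,1]\subseteq\mathcal P$.

The products $pq$ with $p,q\in\mathcal P$ therefore cover $[1/3,1/2]\cup[4/9,1]=[1/3,1]$. By Lemma \ref{lem:data}(b) and (d), the closure of the union of the sets $\EE_n/2^{n-1}$ contains $[0,2/3]$. These sets increase with $n$ by \eqref{eq:double}, and (b) follows by compactness.
\end{proof}

\subsection{Koszul semigroups from addition chains}

A {\em star chain} for $e$ is a sequence of integers $1=b_1<b_2<\dots<b_n=e$ such that for each $i<n$ there is $j(i)\le i$ with $b_{i+1}=b_i+b_{j(i)}$.

\begin{Proposition}
\label{prop:star}
If $e$ has a star chain with $n\ge2$ terms, then there is an $n$-semigroup $H$ with $e(H)=e$ such that $I_H^*$ is generated by quadratic monomials.
\end{Proposition}

\begin{proof}
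Let $c=n-1$, $b=(b_1,\dots,b_c)$ and $J=(x_ix_l: 1\le i\le c,\ j(i)\le l\le i)$. Let $M_i$ be the set of monomials in $x_1,\dots,x_{i-1}$ which are not in $J$. Then $M_1=\{1\}$, and $M_{i+1}$ is the disjoint union of $M_i$ and $x_iM_{j(i)}$. By induction, $u\mapsto b(u)$ maps $M_i$ bijectively onto $\{0,\dots,b_i-1\}$. In particular $\dim_KT/J=e$.

We apply Lemma \ref{lem:realize} with $\eta_i=-3^i$. Given a generator $u=x_ix_l$ with $j(i)\le l\le i$, let $v\in M_n$ be the monomial with $b(v)\equiv b(u)\pmod e$. If $b(u)\ge e$, then $b(u)-b(v)$ is a positive multiple of $e$. Otherwise $b(v)=b(u)\ge b_{i+1}$, so $v$ involves a variable of index greater than $i$. In that case $\eta(v)\le-3^{i+1}<-2\cdot3^i\le\eta(u)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:exist}(c)]
We use the chain of Brauer \cite{Br}. The hypothesis implies $e\ge n>2^m$. Write $e$ in base $2^m$ with $s+1$ digits, so that $s\le(\log_2e)/m$. Start from the leading digit, and for each further digit double $m$ times and then add that digit. The values met in this process, together with $1,2,\dots,2^m$, form a set of at most $2^m+(m+1)s\le n$ integers.

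In increasing order they are a star chain for $e$. Indeed, the first term greater than $2^m$ is at most $2^{m+1}$. Each later term is obtained from its predecessor by doubling or by adding a digit.

Suppose a star chain for $e$ has fewer than $e$ terms, and let $r+1$ be the least positive integer missing from it. The term following $r$ is at most $2r$, so after inserting $r+1$ we still have a star chain. As $n\le e$, we can thus reach exactly $n$ terms, and Proposition \ref{prop:star} applies.
\end{proof}

For $G$-quadratic semigroups the multiplicities stay sparse further down than for quadratic ones.

\begin{Proposition}
\label{prop:gquad}
For $n\ge2$, the multiplicities greater than $2^{n-2}$ of the $G$-quadratic $n$-semigroups are exactly the numbers $2^{n-2}+2^j$ with $0\le j\le n-2$.
\end{Proposition}

\begin{proof}
These numbers occur by Proposition \ref{prop:star}, applied to the star chain $1,2,4,\dots,2^{n-2},2^{n-2}+2^j$.

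Conversely, let $H$ be $G$-quadratic. Polarizing a quadratic initial ideal gives the edge ideal of a graph $G$ whose smallest vertex covers have $n-1$ elements, and there are $e(H)$ of them. For any graph $G$, let $\rho(G)$ be the number of vertex covers of the smallest size $\tau$, divided by $2^\tau$. It suffices to show that if $\rho(G)>1/2$, then $\rho(G)=1/2+2^{-d}$ for some $d\ge1$.

Let $v$ be a vertex of degree $d\ge1$. Let $G'$ be obtained by deleting $v$, and $G''$ by deleting $v$ and its neighbours. A cover either contains $v$, or omits $v$ and contains all its neighbours. Therefore
\[
\rho(G)=\tfrac12\,\alpha\,\rho(G')+2^{-d}\beta\,\rho(G'')\quad\text{with }\alpha,\beta\in\{0,1\}.
\]
By induction $\rho\le1$ for all graphs, and hence $\rho\le3/4$ if some vertex has degree at least $2$. If all degrees are at most $1$, then $\rho=1$.

Assume $\rho(G)>1/2$. If we can choose $d\ge3$, then $\rho(G')>3/4$. So all degrees in $G'$, and hence in $G''$, are at most $1$, and $\rho(G)=1/2+2^{-d}$.

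Otherwise the components of $G$ are paths and cycles. The paths on $2s$ and $2s+1$ vertices have $\rho=(s+1)2^{-s}$ and $\rho=2^{-s}$. The cycles on $2s$ and $2s+1$ vertices have $\rho=2^{1-s}$ and $\rho=(2s+1)2^{-s-1}$. Among these, the values above $1/2$ are $1$, $3/4$ and $5/8$. Since $\rho$ is multiplicative over components, $\rho(G)\in\{1,\,3/4,\,5/8,\,9/16\}$.
\end{proof}

The range between Theorem \ref{thm:exist}(c) and $2^n/3$ is covered here only by the density statement and the parity restriction. Proposition \ref{prop:towers} suggests the first of the following questions.

\begin{Question}
Is every dyadic rational in $(0,2/3)$ equal to $e(H)/2^{\embdim(H)-1}$ for some quadratic semigroup $H$? Does Proposition \ref{prop:gquad} hold for all Koszul semigroups?
\end{Question}

By Theorem \ref{thm:main}(c), the second question has a positive answer for multiplicities at least $5\cdot2^{n-4}$.

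\end{document}
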